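# Replicator dynamics of repeated 2×2 games: a sharp convergence criterion, and convergence with arbitrarily many strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramazi and Cao proved that every trajectory of the replicator dynamics converges when ALLC, TFT, STFT and ALLD play a snowdrift game for a fixed number of rounds. We determine exactly when this conclusion holds, for every symmetric 2×2 game and every distribution of the number of rounds with finite mean. With discounting, or with a fixed even number of rounds, it always holds. With a fixed odd number $m\ge3$ of rounds it fails for essentially one game, the donation game with benefit-to-cost ratio $m/(m-2)$. For the snowdrift game we also prove convergence of every trajectory for several families with arbitrarily many strategies.

## 1. Introduction

### Setting

In a symmetric 2×2 game, a cooperator earns $R$ against a cooperator and $S$ against a defector. A defector earns $T$ and $P$ respectively. The game is a *snowdrift game* if $T>R>S>P$.

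The game is played for $N\ge1$ rounds, where $N$ is random, independent of play, and has finite mean $m$. Payoffs are expected totals. Constant $N$ gives the $m$-round game, and geometric $N$ gives the discounted game. Put
$$w_j=\Pr(N\ge j),\qquad n_e=\sum_{j\ge1}w_{2j},\qquad n_o=\sum_{j\ge1}w_{2j+1},\qquad n=n_e+n_o=m-1 .$$

A *reactive* strategy is a triple of probabilities of cooperating: in the first round, after the opponent cooperated, and after the opponent defected. Thus
$$\mathrm{ALLC}=(1,1,1),\quad \mathrm{TFT}=(1,1,0),\quad \mathrm{STFT}=(0,1,0),\quad \mathrm{ALLD}=(0,0,0).$$
A strategy of arbitrary memory is *nice* if it is never the first to defect, and *suspicious* if it is never the first to cooperate. The nice reactive strategies are the generous tit-for-tat strategies $(1,1,r)$. The suspicious reactive strategies are $(0,r,0)$.

A finite set of strategies with payoff matrix $A$ evolves on the simplex by the replicator equation
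$$\dot\xi_i=\xi_i\big((A\xi)_i-\xi\cdot A\xi\big).$$
A trajectory *converges* if it tends to a single point as $t\to\infty$. That point is necessarily an equilibrium.

### Previous results

The best result I know for this model is the following.

> **Theorem (Ramazi and Cao [1], Theorems 1–4 and Corollary 1 of the arXiv version).** If $T>R>S>P$ and $N\equiv m\ge2$, then every trajectory for ALLC, TFT, STFT and ALLD converges.

They also list the possible limits. Three-strategy replicator equations were classified by Bomze [2], whereas four-strategy equations can have limit cycles [3]. Russell, Leung and Turrini [4] recently applied the ratio method of [1] to a different model, the prisoner's dilemma with restarts. Yin, Chen and Sinopoli [5] described four-strategy dynamics with coexistence when $A$ is skew-symmetric, which the matrices here generally are not.

### New results

The first theorem removes every assumption on the payoffs and allows a random number of rounds.

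**Theorem 1.** *Let $R,S,T,P$ be arbitrary real numbers and let $N$ have any distribution with finite mean. Every trajectory for ALLC, TFT, STFT and ALLD converges, unless*
$$T-R=P-S\ne0\quad\text{and}\quad \kappa=\frac{T-P}{T-R}\ \text{ satisfies }\ n_o\kappa>n_e,\quad (nn_e-n_o)\kappa=mn_o. \tag{$*$}$$
*If $(*)$ holds, every trajectory is convergent or periodic, and a nonempty open set consists of nonconstant periodic orbits.*

Condition $(*)$ is simple in the standard cases.

* **Discount factor $\delta\in(0,1)$.** Here $n_o=\delta n_e$ and $nn_e-n_o=\delta mn_o$. The equation in $(*)$ gives $n_o\kappa=n_e$, so $(*)$ fails. All trajectories converge in every game.
* **Fixed even $m$.** Here $n_o<n_e$ and $nn_e-n_o=mn_o+1$. The equation gives $\kappa<1$, so $(*)$ fails. Again all trajectories converge in every game.
* **Fixed odd $m\ge3$.** Here $n_o=n_e>0$, and the conditions on $\kappa$ reduce to $\kappa=m/(m-2)$. Up to adding a constant and renaming the actions, the only exception is the donation game $(R,S,T,P)=(b-c,-c,b,0)$ with $c>0$ and $b/c=m/(m-2)$.

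The second theorem removes the restriction to four strategies.

**Theorem 2.** *Let $T>R>S>P$. Every trajectory converges for each of the following strategy sets.*

* (a) *STFT, ALLD and any finite set of nice reactive strategies, for any $N$.*
* (b) *ALLC, TFT and any finite set of suspicious reactive strategies, for any $N$.*
* (c) *STFT, ALLD and any set of deterministic nice strategies of the $m$-round game, with arbitrary memory, for $N\equiv m$.*

Each part contains the theorem of Ramazi and Cao. Part (c) allows ALLC, TFT, Grim, win-stay lose-shift, tit-for-two-tats and all other deterministic nice strategies to be present together. An example in Section 7 shows that neither "reactive" in (a) nor "deterministic" in (c) can be dropped.

The block form of the payoff matrix and the use of monotone ratios come from [1]. Outside the setting of [1] the ratios need not be monotone. With many strategies we recover eventual monotonicity from o-minimality. With four strategies and general payoffs the ratios can oscillate forever, and we use two Lyapunov functions and an analysis of the boundary.

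## 2. Block games

Two nice strategies earn $mR$ against each other, and two suspicious ones earn $mP$. Subtracting a constant from a column of $A$ does not change the dynamics. All the systems above therefore have the form
$$\dot x_i=x_i\big((By)_i-\Phi\big),\qquad \dot y_j=y_j\big((Cx)_j-\Phi\big),\qquad \Phi=x\cdot By+y\cdot Cx. \tag{1}$$
Here $x\in\mathbb R^k$, $y\in\mathbb R^2$, the point $(x,y)$ lies in the simplex, $B$ is $k\times2$, and $C$ is $2\times k$. In Sections 2–5, $B$ and $C$ are arbitrary.

Put $d_i=C_{1i}-C_{2i}$. Call $(i,h)$ a *cyclic pair* if
$$B_{i1}>B_{h1},\qquad B_{i2}<B_{h2},\qquad d_i<0<d_h .$$
This is the sign pattern of matching pennies.

**Theorem 3.** *Suppose there is no cyclic pair. If $k=2$, or if all entries of $B$ are positive, or if all entries of $C$ are positive, then every trajectory of (1) converges.*

Now let $k=2$ and let $(1,2)$ be a cyclic pair. The vectors
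$$x^\circ=(C_{12}-C_{22},\,C_{21}-C_{11}),\qquad y^\circ=(B_{22}-B_{12},\,B_{11}-B_{21})$$
are positive. They satisfy $By^\circ=(\lambda,\lambda)$ and $Cx^\circ=(\mu,\mu)$ for some real $\lambda,\mu$. Put
$$D=B_{11}B_{22}C_{12}C_{21}-B_{12}B_{21}C_{11}C_{22}.$$

**Theorem 4.** *In this cyclic case:*

* (i) *If $\lambda\mu\le0$ and $(\lambda,\mu)\neq(0,0)$, every trajectory converges.*
* (ii) *If $\lambda=\mu=0$, every trajectory is convergent or periodic, and a nonempty open set consists of nonconstant periodic orbits.*
* (iii) *If $\lambda\mu>0$ and $D=0$, there are nonconstant periodic orbits.*
* (iv) *If $\lambda\mu>0$ and $D\ne0$, each forward or backward limit set of an interior trajectory is either a single interior equilibrium or a subset of the boundary.*

## 3. From monotone ratios to convergence

Points with $x=0$ or $y=0$ are equilibria. On every other trajectory write $s=\sum_i x_i\in(0,1)$, $p=x/s$ and $q=y/(1-s)$. Then
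$$\frac{d}{dt}\log\frac{x_i}{x_h}=(1-s)\big((Bq)_i-(Bq)_h\big),\qquad \dot s=s(1-s)\big[(1-s)\,p\cdot Bq-s\,q\cdot Cp\big]. \tag{2}$$

**Lemma 5.** *If $s(t)\in[0,1]$ and $\dot s=g(s)+o(1)$ for a nonzero polynomial $g$, then $s$ converges.*

*Proof.* Otherwise choose a level strictly between $\liminf s$ and $\limsup s$ at which $g\neq0$. At large times this level can be crossed in only one direction, a contradiction. ∎

**Lemma 6.** *Suppose that $k=2$, or that $B$ or $C$ has only positive entries. If $q_1$ is eventually monotone along a trajectory, then the trajectory converges. For $k=2$ the same holds with $p_1$ in place of $q_1$.*

*Proof.* The last sentence follows from the rest by exchanging the blocks.

Every affine function of $q_1$ eventually has constant sign. By (2), each ratio $x_i/x_h$ of nonzero coordinates is eventually monotone, so it has a limit in $[0,\infty]$. Hence $p\to\bar p$ and $q\to\bar q$ for some $\bar p,\bar q$. Lemma 5 finishes the proof unless
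$$\bar p\cdot B\bar q=\bar q\cdot C\bar p=0. \tag{3}$$
This is impossible if $B$ or $C$ is positive. So assume $k=2$ and (3), and suppose that $s$ does not converge.

Choose $i,j$ with $\bar p_i,\bar q_j>0$, and put $\ell=\log(x_i/y_j)$. Since $\ell-\log\frac{s}{1-s}$ has a finite limit, $\ell$ crosses some compact interval $I$ of positive length infinitely often in each direction. Let $E=\{t\ge t_0:\ell(t)\in I\}$, with $t_0$ large. On $E$, $s$ is bounded away from $0$ and $1$.

Each of the two terms in
$$\dot\ell=(1-s)(Bq)_i-s(Cp)_j$$
has constant sign for $t\ge t_0$. If one term were integrable over $E$, there could be only finitely many crossings against the sign of the other. Thus
$$\int_E|(Bq)_i|\,dt=\int_E|(Cp)_j|\,dt=\infty. \tag{4}$$
In particular $E$ has infinite measure. Also $p_1$ is eventually monotone and $\dot p_1=(1-s)p_1p_2((Bq)_1-(Bq)_2)$, so
$$\int_E p_1p_2\,|(Bq)_1-(Bq)_2|\,dt<\infty. \tag{5}$$
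Consequently
$$(B\bar q)_1\ne(B\bar q)_2\ \Longrightarrow\ \bar p\text{ is a vertex and }\int_E|p-\bar p|\,dt<\infty. \tag{6}$$
The analogues of (5) and (6) hold with the blocks exchanged.

Whether or not the premise of (6) holds, we get $(B\bar q)_i=\bar p\cdot B\bar q=0$. Likewise $(C\bar p)_j=0$. Now (4) gives
$$\int_E|q-\bar q|\,dt=\int_E|p-\bar p|\,dt=\infty. \tag{7}$$
By (6) and its analogue, $B\bar q=0$ and $C\bar p=0$.

It follows that $(Bq)_1-(Bq)_2=c\,(q_1-\bar q_1)$, where $c\ne0$ because $p$ is not constant. Then (5) and (7) force $\bar p$ to be a vertex. Likewise $\bar q$ is a vertex. Relabel so that $\bar p=\bar q=(1,0)$. Then $i=j=1$, and the first columns of $B$ and $C$ vanish.

By (7), $x_2,y_2>0$. The ratio $r=x_2/y_2$ satisfies $\dot r=y_2\,r(B_{22}-C_{22}r)$. This is a time change of an autonomous scalar equation, so $r$ is monotone. Hence $\dot\ell=y_2(B_{12}-C_{12}r)$ eventually has constant sign, a contradiction. ∎

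## 4. Proof of Theorem 3

### The case $k=2$

This is essentially the quadrant argument of [1]. If a coordinate vanishes, then $p$ or $q$ is constant and Lemma 6 applies. Otherwise put $u=\log(x_1/x_2)$ and $v=\log(y_1/y_2)$. Then
$$\dot u=(B_{11}-B_{21})y_1+(B_{12}-B_{22})y_2,\qquad \dot v=d_1x_1+d_2x_2 .$$
One of $u,v$ is monotone unless each right-hand side has coefficients of strictly opposite signs.

In the remaining case, label so that $B_{11}>B_{21}$. Since there is no cyclic pair, $d_1>0>d_2$. So there are constants $u^*,v^*$ such that $\dot u$ has the sign of $v-v^*$ and $\dot v$ has the sign of $u-u^*$. The product $(u-u^*)(v-v^*)$ is then nondecreasing, and its derivative vanishes only at $(u^*,v^*)$. Either the product is eventually nonzero, or eventually $(u,v)=(u^*,v^*)$. In both cases $v$ is eventually monotone, and Lemma 6 applies.

### General $k$, with $B$ or $C$ positive

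We use Wilkie's theorem [6] that the real exponential field is o-minimal:

> Every subset of $\mathbb R$ defined by a first-order formula using $+,\cdot,<,\exp$ and real constants is a finite union of points and intervals.

By Lemma 6 we may assume $y_1,y_2>0$. After deleting absent strategies, we may also assume that all $x_i>0$. Put $\eta(t)=\int_0^t y$, and let $B_i$ be the $i$th row of $B$. Then
$$x_i(t)=x_i(0)\,e^{B_i\cdot\eta(t)}\,e^{-\int_0^t\Phi}. \tag{8}$$

Suppose first that a coordinate of $\eta$, say $\eta_2$, is bounded. Then $y_2\to0$, because $y_2$ is integrable and has bounded derivative. Each $(B_i-B_h)\cdot\eta$ has a limit in $[-\infty,\infty]$, so $p$ has a limit $\bar p$. Therefore
$$\dot s=s(1-s)\Big[(1-s)\sum_i\bar p_iB_{i1}-s\,(C\bar p)_1\Big]+o(1).$$
The polynomial is nonzero by positivity, so Lemma 5 gives convergence.

Now suppose $\eta_1,\eta_2\to\infty$. By Lemma 6 it suffices to show that $v=\log(y_1/y_2)$ is eventually monotone. By (8), $\dot v$ has the sign of $F(\eta(t))$, where
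$$F(\eta)=\sum_i d_ix_i(0)e^{B_i\cdot\eta}=\sum_{b\in\mathcal B}c_b\,e^{b\cdot\eta}.$$
In the second sum we have collected equal exponents and discarded zero coefficients. Each $b\in\mathcal B$ equals a row $B_i$ for which $d_i$ has the sign of $c_b$. If $\mathcal B$ is empty, then $v$ is constant, so assume it is not.

**Step 1: far from the axes, the zero set of $F$ is a graph.** Consider the elements of $\mathcal B$ that are maximal in the coordinatewise order. If $b,b'$ are maximal and $c_b>0>c_{b'}$, then $b_1>b'_1$. Otherwise incomparability would give $b'_1>b_1$ and $b'_2<b_2$, which yields a cyclic pair. So there is a real $\vartheta$ with $c_b(b_1-\vartheta)>0$ for every maximal $b$.

As $\min(\eta_1,\eta_2)\to\infty$, each nonmaximal exponential is negligible compared with some maximal one. Hence, for some $\eta_0$,
$$\partial_1F-\vartheta F=\sum_b c_b(b_1-\vartheta)e^{b\cdot\eta}>0\qquad\text{on }Q=(\eta_0,\infty)^2 .$$
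Thus $e^{-\vartheta\eta_1}F$ has positive $\eta_1$-derivative on $Q$. By the implicit function theorem, the zero set of $F$ in $Q$ is the graph $\eta_1=h(\eta_2)$ of a smooth function on an open set $U$. For $\eta\in Q$ with $\eta_2\in U$, the value $F(\eta)$ has the sign of $\eta_1-h(\eta_2)$.

**Step 2: the trajectory eventually stays on one side of the graph.** If $U$ is bounded, then $F(\eta(t))$ is eventually nonzero, and we are done. Suppose $U$ is unbounded. The set $U$ and the functions $h,h',h''$ are first-order definable. By Wilkie's theorem, $U$ contains a half-line on which $h''$ has constant sign.

Use $\eta_2$ as the time variable on this half-line, and put $g=\eta_1-h(\eta_2)$. Since $d\eta_1/d\eta_2=e^v$, at large times
$$g''+h''=\frac{d\,e^v}{d\eta_2}\quad\text{has the sign of }g .$$
If $h''\le0$, then $g''>0$ wherever $g>0$, so $g$ has no positive local maximum. If $h''\ge0$, then likewise $g$ has no negative local minimum. A function taking both signs at arbitrarily large times has extrema of both kinds at arbitrarily large times. So eventually $g\ge0$ or eventually $g\le0$, and $v$ is eventually monotone. ∎

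## 5. Proof of Theorem 4

Boundary trajectories converge by Lemma 6, so we consider interior ones. We use two symmetries. Each preserves cyclicity after a relabelling, and each preserves the condition $D=0$.

* Exchanging the blocks exchanges $\lambda$ and $\mu$.
* Negating $B$ and $C$ reverses time and negates $\lambda$ and $\mu$.

### 5.1 Coordinates and an energy

Put $X_i=x_i/x_i^\circ$ and $Y_j=y_j/y_j^\circ$, and now let $u=\log(X_1/X_2)$ and $v=\log(Y_1/Y_2)$. The matrices $\tilde B=B\operatorname{diag}(y^\circ)$ and $\tilde C=C\operatorname{diag}(x^\circ)$ have row sums $\lambda$ and $\mu$ respectively. Their rows satisfy
$$\tilde B_1-\tilde B_2=(\varphi,-\varphi),\qquad \tilde C_1-\tilde C_2=(-\psi,\psi),$$
with $\varphi,\psi>0$. Hence
$$\dot u=\varphi(Y_1-Y_2),\qquad \dot v=-\psi(X_1-X_2). \tag{9}$$
Lemma 6 and (9) give the following property.

**(W)** *On a nonconvergent trajectory, $u$ takes both signs at arbitrarily large times. It therefore has positive local maxima and negative local minima at arbitrarily large times, and $v=0$ at each of them.*

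For real $a$ write $\bar a=1-a$, and define
$$f_a(u)=\int_0^u\big(e^{\bar a r}-e^{-ar}\big)\,dr .$$
This function vanishes at $0$, decreases strictly on $(-\infty,0]$, and increases strictly on $[0,\infty)$.

For real numbers $a,b$ to be chosen, put
$$G=X_1^aX_2^{\bar a},\qquad K=Y_1^bY_2^{\bar b},\qquad z=\log(G/K),\qquad W=\psi f_a(u)+\varphi e^{-z}f_b(v).$$
The triple $(u,v,z)$ is a global coordinate system on the interior of the simplex. We have $Gf_a'(u)=X_1-X_2$ and $Kf_b'(v)=Y_1-Y_2$. By (9), the terms of $\dot W$ containing $\dot u$ and $\dot v$ cancel, leaving
$$\dot W=-\dot z\,\varphi e^{-z}f_b(v)=-\dot z\,\big(W-\psi f_a(u)\big). \tag{10}$$
The function $W$ is modelled on the Sonin–Pólya energy for oscillating solutions of second-order equations [7, §7.31].

**Lemma 7.** *An interior trajectory on which $z$ is constant is convergent or periodic. If also $|z|<1$ and $(u(0),v(0))$ is nonzero and sufficiently small, it is a nonconstant periodic orbit.*

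*Proof.* By (10), $W$ is constant. If the trajectory does not converge, (W) gives two distinct times at which $u>0$ and $v=0$. At both times $\psi f_a(u)=W$, so the two states coincide and the trajectory is periodic.

Under the additional hypothesis, $W$ is small and positive. This confines the trajectory to a compact subset of the interior. By (9), every interior equilibrium has $W=0$. So the trajectory cannot converge. ∎

### 5.2 Parts (i) and (ii)

After exchanging the blocks if necessary, $\lambda\ge0\ge\mu$. Choose $a,b$ with
$$a\tilde B_1+\bar a\tilde B_2=(\lambda/2,\lambda/2),\qquad b\tilde C_1+\bar b\tilde C_2=(\mu/2,\mu/2).$$
This is possible because $\varphi,\psi\neq0$. Then
$$\dot z=\tfrac{\lambda}{2}(Y_1+Y_2)-\tfrac{\mu}{2}(X_1+X_2)\ge0. \tag{11}$$
If $\lambda=\mu=0$, Lemma 7 proves (ii).

For (i), suppose that a trajectory does not converge. By (10), $W$ decreases to a limit $W_\infty\ge0$. By (W), choose times $t_\pm$ with $v(t_\pm)=0$ and $u(t_-)<0<u(t_+)$. At all later times,
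$$\psi f_a(u(t))\le W(t)\le W(t_\pm)=\psi f_a(u(t_\pm)).$$
So $u(t_-)\le u(t)\le u(t_+)$, and $u$ is bounded. In particular $(X_1+X_2)/G$ is bounded below by a positive constant.

The function $g(v)=(Y_1+Y_2)/K=e^{\bar bv}+e^{-bv}$ satisfies $|g'|\le(1+|b|)g$ and $|f_b'|=g\,|\tanh(v/2)|$. So $|g'|$ is at most a constant times $|f_b'|$ for $|v|\ge1$. Integrating gives $g\le c_1(1+f_b)$ on $\mathbb R$. Here and below, the $c_i$ are positive constants. It follows that
$$\frac{Y_1+Y_2}{X_1+X_2}\le c_2\,(e^{-z}+W). \tag{12}$$
The right side is bounded for $t\ge0$. Since $(\lambda,\mu)\ne(0,0)$, equations (11) and (9) now give
$$\dot z\ge c_3(Y_1+Y_2)\ge c_4|\dot u| .$$

Suppose $W_\infty>0$, and choose $\delta>0$ with $\psi f_a(\delta)\le W_\infty/2$. At a positive local maximum of $u$ we have $\psi f_a(u)=W\ge W_\infty$, so $u>\delta$. By (W), $u$ crosses $[0,\delta]$ infinitely often. By (10), each crossing lowers $W$ by at least $c_4\delta W_\infty/2$. This is impossible.

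Hence $W\to0$, and so $u\to0$. If $z$ has a finite limit, then $v\to0$ as well, and the trajectory converges. If $z\to\infty$, then $y\to0$ by (12), and again the trajectory converges. This contradiction proves (i).

### 5.3 Parts (iii) and (iv)

Both statements are invariant under time reversal, so assume $\lambda,\mu>0$. Rescale $x^\circ$ and $y^\circ$ so that $\lambda=\mu=1$. Choose $a,b$ with
$$a\tilde B_1+\bar a\tilde B_2=(b,\bar b),\qquad b\tilde C_1+\bar b\tilde C_2=(a,\bar a).$$
These conditions read $b=\tilde B_{21}+a\varphi$ and $a=\tilde C_{21}-b\psi$. They have a solution because $1+\varphi\psi\neq0$. Thus
$$\tilde B=\begin{pmatrix}b+\bar a\varphi&\bar b-\bar a\varphi\\ b-a\varphi&\bar b+a\varphi\end{pmatrix},\qquad \tilde C=\begin{pmatrix}a-\bar b\psi&\bar a+\bar b\psi\\ a+b\psi&\bar a-b\psi\end{pmatrix}.$$

Put $\gamma=a\bar a\varphi+b\bar b\psi$. We claim that $D=0$ if and only if $\gamma=0$. Let
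$$U=\tilde B_{11}\tilde B_{22}=b\bar b+(ab+\bar a\bar b)\varphi+a\bar a\varphi^2,\qquad V=\tilde C_{12}\tilde C_{21}=a\bar a+(a\bar b+\bar ab)\psi+b\bar b\psi^2 .$$
Since $\det\tilde B=\varphi$ and $\det\tilde C=-\psi$,
$$x_1^\circ x_2^\circ y_1^\circ y_2^\circ\,D=UV-(U-\varphi)(V-\psi)=(1+\varphi\psi)\gamma ,$$
which proves the claim.

Define
$$L=aX_1+\bar aX_2=G\big(1+a\bar af_a(u)\big),\qquad M=bY_1+\bar bY_2=K\big(1+b\bar bf_b(v)\big).$$
From (1),
$$\dot L=L(M-\Phi)+a\bar a\varphi(X_1-X_2)(Y_1-Y_2),$$
$$\dot M=M(L-\Phi)-b\bar b\psi(X_1-X_2)(Y_1-Y_2).$$
Also $\dot G=G(M-\Phi)$ and $\dot K=K(L-\Phi)$. Hence
$$\dot z=M-L,\qquad \frac{d}{dt}(L-M)=-\Phi\,(L-M)+\gamma(X_1-X_2)(Y_1-Y_2). \tag{13}$$

If $\gamma=0$, the plane $L=M$ is invariant, and $z$ is constant along its trajectories. Near $(u,v,z)=0$ this plane is a graph over $(u,v)$ through the origin. Lemma 7 proves (iii).

If $\gamma\ne0$, put $\theta=b\bar b\psi/\gamma$, so that $\bar\theta=a\bar a\varphi/\gamma$. Define
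$$J=f_\theta(z)+\frac{\gamma}{\varphi\psi}\,e^{\bar\theta z}\,W .$$
By (10) and (13),
$$\begin{aligned}\dot J&=\dot z\,e^{\bar\theta z}\Big[1-e^{-z}+\frac{\gamma}{\varphi\psi}\big(\bar\theta\psi f_a(u)-\theta\varphi e^{-z}f_b(v)\big)\Big]\\ &=\dot z\,e^{\bar\theta z}\Big[1+a\bar af_a(u)-e^{-z}\big(1+b\bar bf_b(v)\big)\Big]=-\frac{e^{\bar\theta z}}{G}\,(L-M)^2\le0 .\end{aligned}$$

We apply LaSalle's invariance argument. Suppose a forward or backward limit set $\Omega$ contains an interior point. Then $J$ is constant on the orbit of that point, so $L\equiv M$ on this orbit. By (13), $(X_1-X_2)(Y_1-Y_2)\equiv0$ there.

If $X_1\ne X_2$ at some time, then $v\equiv0$ at nearby times, contradicting (9). So $X_1\equiv X_2$, and (9) gives $Y_1\equiv Y_2$. Together with $L=M$, this identifies the point as the equilibrium $(u,v,z)=0$.

So $\Omega$ contains no other interior point. Since $\Omega$ is connected, it is either this single point or a subset of the boundary. This proves (iv). ∎

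## 6. Proof of Theorem 1

We need one more lemma about (1). Call an equilibrium with $y=0$ a *sink* if both entries of $Cx$ are negative, and a *source* if both are positive. Use the same terms for equilibria with $x=0$, with $By$ in place of $Cx$.

**Lemma 8.** *If a forward or backward limit set of an interior trajectory contains a sink or a source, then it is a single point.*

*Proof.* By symmetry, consider a forward limit set containing such a point $\xi$ with $y=0$. Put $|y|=y_1+y_2$. Since $\Phi(\xi)=0$, in a small ball around $\xi$ the derivative of $|y|$ has a fixed sign and has modulus at least $c|y|$, with $c>0$. The whole vector field has norm at most $c'|y|$. So an orbit segment in this ball has length at most $c'/c$ times the change of $|y|$ along it.

If $\xi$ is a sink, a trajectory that comes within a small distance $\delta$ of $\xi$ therefore stays within $O(\delta)$ at all later times. Hence it converges to $\xi$. If $\xi$ is a source, the same bound holds at all earlier times. Letting $\delta\to0$ shows that the initial point is $\xi$, which is impossible. ∎

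### The matrices

Let $x$ be the shares of (ALLC, TFT), and let $y$ be the shares of (STFT, ALLD). Put
$$\sigma=S-P,\qquad \tau=T-R,\qquad \rho=R-P.$$
Subtracting $mR$ from the nice columns and $mP$ from the suspicious columns gives
$$B=\begin{pmatrix}\sigma+n\rho&m\sigma\\(1+n_o)\sigma+n_e(\tau+\rho)&\sigma\end{pmatrix},\qquad C=\begin{pmatrix}\tau&(1+n_o)\tau+n_e(\sigma-\rho)\\ m\tau&\tau-n\rho\end{pmatrix}.$$
Put $\alpha=B_{21}-B_{11}$ and $\beta=C_{12}-C_{22}$. Then
$$B_{11}+C_{22}=\sigma+\tau,\qquad B_{21}+C_{12}=m(\sigma+\tau),\qquad \alpha+\beta=n(\sigma+\tau). \tag{14}$$
When $\sigma=-\tau\neq0$, we have $\kappa=(\tau+\rho)/\tau$ and
$$\alpha=-\beta=\tau(n_e-n_o\kappa),\qquad nB_{21}+\alpha=\tau\big[(nn_e-n_o)\kappa-mn_o\big]. \tag{15}$$

A cyclic pair exists exactly when $n>0$ and either
$$\sigma<0,\quad\alpha<0,\quad\tau>0,\quad\beta>0, \tag{16}$$
or all four inequalities are reversed. By (15), condition $(*)$ implies that a cyclic pair exists. So if there is none, $(*)$ fails, and Theorem 3 gives convergence.

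Suppose there is a cyclic pair. Renaming the two actions exchanges $\sigma$ with $\tau$ and $\alpha$ with $\beta$, and it preserves $(*)$. We may therefore assume (16). Then $x^\circ=(\beta,n\tau)$ and $y^\circ=(-n\sigma,-\alpha)$, so
$$\lambda=-\sigma(nB_{21}+\alpha),\qquad \mu=\tau(nC_{12}+\beta),\qquad \frac{\lambda}{-\sigma}+\frac{\mu}{\tau}=n(m+1)(\sigma+\tau). \tag{17}$$
By (15)–(17), $\lambda=\mu=0$ is equivalent to $(*)$. Parts (i) and (ii) of Theorem 4 therefore settle every case with $\lambda\mu\le0$.

### The case $\lambda\mu>0$

Replacing $(\sigma,\tau,\rho)$ by $(-\tau,-\sigma,\rho)$ negates the block payoff matrix, once the four strategies are listed in reverse order. This substitution reverses time, preserves (16), and sends $(\lambda,\mu)$ to $(-\mu,-\lambda)$. Boundary trajectories converge in both time directions by Lemma 6. So it suffices to prove the following.

**Claim.** *If (16) holds and $\lambda,\mu>0$, every interior trajectory converges both as $t\to\infty$ and as $t\to-\infty$.*

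The second column of $B$ is negative and $By^\circ$ is positive, so $B_{11}>B_{21}>0$. By (17), $\sigma+\tau>0$. Using (14),
$$D=m\sigma\tau\,(B_{11}C_{12}-B_{21}C_{22})=m\sigma\tau(\sigma+\tau)(mB_{11}-B_{21})\ne0 .$$

Suppose that a forward or backward limit set $\Omega$ is not a single point. It is compact and invariant. By Theorem 4(iv) it lies in the boundary, and by Lemma 8 it contains no sink or source.

The vectors $Cx^\circ$ and $By^\circ$ are positive, as are the first columns of $C$ and $B$. Hence:

**(S)** *Every point with $y=0$ and $X_1\ge X_2$ is a source. So is every point with $x=0$ and $Y_1\ge Y_2$.*

Property (W) holds in both time directions, so $\Omega$ contains a point $\xi$ with $X_1\ge X_2$ and $Y_1=Y_2$. By (S), neither block of $\xi$ vanishes. Since $\xi$ is on the boundary, it has $x_2=0$ and $x_1,y_1,y_2>0$.

The orbit of $\xi$ has limits $\xi^-$ and $\xi^+$ as $t\to-\infty$ and $t\to\infty$, and both lie in $\Omega$. On this orbit,
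$$\dot x_1=x_1(B_{11}y_1+m\sigma y_2-\Phi),\qquad \dot y_1=y_1(\tau x_1-\Phi),\qquad \dot y_2=y_2(m\tau x_1-\Phi).$$
With $H=\tau x_1-B_{11}y_1-\sigma y_2$, these equations give
$$\frac{d}{dt}\log\frac{y_2}{y_1}=n\tau x_1>0,\qquad \dot H=-\Phi H. \tag{18}$$

*The backward limit.* By (18), $Y_1\ge Y_2$ at $\xi^-$. So (S) forces $0<x_1<1$ at $\xi^-$, and then $y_1>0$ there. Since $\xi^-$ is an equilibrium, $\Phi=\tau x_1>0$ at $\xi^-$. By (18), a nonzero $H$ would be unbounded as $t\to-\infty$. Hence $H\equiv0$ on the orbit of $\xi$.

*The forward limit.* If $x_1>0$ at $\xi^+$, then (18) gives $y_1=0$ there. Then $H=\tau x_1-\sigma y_2>0$ at $\xi^+$, which is false. So at $\xi^+$ we have $x=0$ and $B_{11}y_1+\sigma y_2=0$. It follows that $y_1,y_2>0$ and
$$By=(n\sigma y_2,\ \alpha y_1).$$
Both entries are negative, so $\xi^+\in\Omega$ is a sink. This contradiction proves the Claim and Theorem 1. ∎

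## 7. Proof of Theorem 2

In a snowdrift game, a nice strategy facing a suspicious one earns $S>P$ in the first round and at least $P$ in each later round. So the block of normalized payoffs of nice strategies against suspicious ones is positive. By Theorem 3, it remains to exclude cyclic pairs.

### Parts (a) and (c)

Let $x$ be the shares of the nice strategies, and let $y$ be the shares of (STFT, ALLD). For a nice strategy $i$, define:

* $\nu_i$, the expected number of rounds in which it cooperates against ALLD;
* $\varepsilon_i$, the probability that it cooperates in the last round against STFT.

Play against ALLD gives
$$B_{i2}=(S-P)\nu_i,\qquad C_{2i}=(T-P)\nu_i-m\rho .$$

Against STFT, let $\chi_j$ be the indicator that $i$ cooperates in round $j$, with $\chi_0=0$. STFT cooperates in round $j$ exactly when $\chi_{j-1}=1$. So in that round STFT's payoff minus that of $i$ is $(T-S)(\chi_j-\chi_{j-1})$. The sum telescopes, giving $C_{1i}=B_{i1}+(T-S)\varepsilon_i-m\rho$. Therefore
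$$d_i=B_{i1}+(T-S)\varepsilon_i-(T-P)\nu_i .$$

A cyclic pair $(i,h)$ would have $\nu_i<\nu_h$ and
$$0>d_i-d_h>(T-P)(\nu_h-\nu_i)-(T-S)(\varepsilon_h-\varepsilon_i).$$
Since $T-P>T-S>0$, this is impossible provided that
$$\nu_i<\nu_h\ \Longrightarrow\ \varepsilon_h-\varepsilon_i\le\nu_h-\nu_i. \tag{19}$$

In case (c), the $\nu_i$ are integers and $\varepsilon_i\in\{0,1\}$, so (19) holds.

In case (a), the strategy $(1,1,r)$ has $\nu=1+nr$. Against STFT it cooperates in every odd round, and it defects in round $2j$ with probability $(1-r)^j$. Thus
$$\varepsilon=1-\sum_{j\ge1}\Pr(N=2j)(1-r)^j,\qquad \frac{d\varepsilon}{dr}\le\sum_{j\ge1}j\Pr(N=2j)\le\mathbb E(N-1)=n .$$
So (19) holds again.

### Part (b)

Let $x$ be the shares of the strategies $(0,r_i,0)$, and let $y$ be the shares of (TFT, ALLC).

Against ALLC, the strategy $(0,r,0)$ cooperates in $nr$ rounds on average. Against TFT, it defects in all odd rounds and cooperates in round $2j$ with probability $r^j$. In that match TFT defects in all even rounds and cooperates in round $2j+1$ with probability $r^j$. Hence $B_{i2}=(T-R)(m-nr_i)$ and $d_i=d(r_i)$, where
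$$d(r)=-n(S-P)-n(R-S)r+\sum_{j\ge1}\big(w_{2j}(T-P)+w_{2j+1}(S-P)\big)r^j .$$
The function $d$ is convex on $[0,1]$, and $d(0)\le0$. A cyclic pair $(i,h)$ would have $0\le r_h<r_i$ and $d(r_i)<0<d(r_h)$, contradicting convexity. ∎

### Arbitrary nice strategies can cycle

Take $(T,R,S,P)=(4,3,1,0)$ and $N\equiv3$. Consider STFT, ALLD and two nice strategies. Both nice strategies cooperate in rounds 1 and 2. In round 3 they act as follows.

* If the opponent cooperated in round 1, both cooperate.
* If the opponent defected and then cooperated, the first defects and the second cooperates.
* If the opponent defected twice, they cooperate with probabilities $2/11$ and $1/3$ respectively.

With $x$ the shares of these two strategies and $y$ the shares of (STFT, ALLD),
$$B=\begin{pmatrix}8&24/11\\7&7/3\end{pmatrix},\qquad C=\begin{pmatrix}-1&1\\-3/11&1/3\end{pmatrix}.$$
The pair $(1,2)$ is cyclic, and $\lambda>0$ because $B$ is positive. The vector $x^\circ$ is a positive multiple of $(11,12)$, which $C$ maps to $(1,1)$, so $\mu>0$. Finally $D=-56/11+56/11=0$. By Theorem 4(iii), this repeated snowdrift game has nonconstant periodic orbits. So Theorem 2 does not extend to arbitrary randomized nice strategies.
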